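\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{{\rm I}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} }{\hfill$\square$\par\medbreak}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{A corrected Berry-Esseen bound for functionals of independent random variables, with a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the general Kolmogorov distance bound stated by Privault and Serafin for functionals of independent random variables. A random sign is dropped in its proof, and we show by a counterexample that the bound is false as stated, for any choice of the numerical constants. We give a one-page proof of the bound with the sign restored, under the original hypotheses, with one term removed and with a smaller constant. The same argument proves the original inequality for multiple stochastic integrals of any order and for monotone Bernoulli functionals. For finite sums of multiple stochastic integrals, which cover all the original applications, it proves the inequality with a constant depending on the order.
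\end{abstract}

\section{Introduction}

Since the work of \cite{NP}, Stein's method and Malliavin's integration by parts have been used together to bound the Kolmogorov distance
$$
d_K(X,\mathcal N):=\sup_{z\in\R}|\P(X\le z)-\P(\mathcal N\le z)|
$$
between a functional $X$ and a standard normal variable $\mathcal N$. When the gradient is a finite difference, the chain rule leaves a remainder that involves the gradient of an indicator $\one_{\{X>y\}}$. See \cite{Sch} and \cite{ET} for Poisson functionals, and \cite{KRT} for Rademacher sequences, where this remainder is handled by a second integration by parts.

\medskip

For functionals of general independent sequences, Theorem~4.1 of \cite{PS}\footnote{Statements and numbering refer to the arXiv version of October 2020.} asserts that every centered $X\in\Dom(\nabla)$ satisfies
\begin{align}
\label{PS}
&d_K(X,\mathcal N)\le |1-\E[X^2]|+\sqrt{\Var\left[\int_0^\infty\nabla_tX\,\nabla_tL^{-1}X\,\frac{dt}2\right]}
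\\
\nonumber
&+\frac32\sqrt{\E\int_0^\infty(\nabla_tX)^4dt}\,
\Bigg(\bigg(\E[X^4]\,\E\bigg[\Big(\int_0^\infty(\nabla_tL^{-1}X)^2dt\Big)^2\bigg]\bigg)^{1/4}
+\frac{\sqrt\pi}2\|(-L)^{-1/2}X\|_2\Bigg)
\\
\nonumber
&+4\left(\int_0^\infty\big\|\Lambda\big((\nabla_tX)^2\big)\big\|_2^2\,dt
\int_0^\infty\big\|\Lambda\big((\nabla_tL^{-1}X)^2\big)\big\|_2^2\,dt\right)^{1/4}.
\end{align}
Here $\nabla$ and $L$ are the gradient and the Ornstein-Uhlenbeck operator of \cite{P97}, $\Lambda:=\I+2(-L)^{1/2}$, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. The argument given for \eqref{PS} splits the remainder into a smooth part, which produces the third term, and a jump part, which is estimated through several cases.

\medskip

Our first result is that \eqref{PS} admits no proof in this generality, because it is false. The original argument relies on the inequality
\begin{equation}
\label{gap}
\E\int_0^\infty\!\!\int_0^\infty\big(\nabla_s\big(\sigma_t^y(\nabla_tX)^2\big)\big)^2ds\,dt
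\le
\E\int_0^\infty\!\!\int_0^\infty\big(\nabla_s\big((\nabla_tX)^2\big)\big)^2ds\,dt,
\end{equation}
in which the random sign $\sigma_t^y=\sgn(\nabla_t\one_{\{X>y\}})$ is taken out of $\nabla_s$. When $X$ is the product of the signs of two coordinates and $y=0$, the left side of \eqref{gap} is positive and the right side is zero. No other argument can close this gap: Proposition~\ref{counter} gives a sequence of functionals for which the right side of \eqref{PS} is $O(n^{-1/2})$, while the left side is at least of order $n^{-2/5}$.

\medskip

Our second result, Theorem~\ref{main}, is the corrected statement, in which $\sigma^y_t$ is kept in the last term. It holds for every centered $X\in\Dom(\nabla)$, the third term of \eqref{PS} is not needed, and the constant $4$ becomes $\sqrt2$. The proof uses the fact that the derivative of the Stein solution has total variation $2$. The whole remainder is then a mixture of remainders of unit jumps, each of which is bounded by the Cauchy-Schwarz inequality. There is no smooth part and no case distinction, and neither the divergence operator nor the Skorohod isometry is required.

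\medskip

The closest earlier idea is due to \cite{SZ}, who used the monotonicity of $x\mapsto xf_z(x)$, where $f_z$ is the Stein solution, to dispense with Taylor estimates for exchangeable pairs. It was adapted to Poisson functionals by \cite{LPY} and to Rademacher sequences by \cite{ERTZ}. On product spaces, see \cite{D23} for an application of the Shao-Zhang bound to degenerate $U$-statistics, and \cite{D24} for other general Kolmogorov bounds. Our use of the total variation is a form of this monotonicity argument. The device of separating $\nabla X$ from $\nabla L^{-1}X$ with the weight $|\nabla\one_{\{X>y\}}|$ is taken from \cite{PS}, but no result of that paper is used in our proofs.

\medskip

The paper is organized as follows. Section~\ref{s2} introduces the operators and the Stein equation, and Section~\ref{s3} proves the corrected bound. In Section~\ref{s4} we remove the signs for sums of multiple stochastic integrals, which is the case needed in applications. Section~\ref{s5} contains the counterexample, and depends only on Section~\ref{s2}.

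\section{Preliminaries and notation}
\label{s2}

Let $(U_k)_{k\ge1}$ be the coordinates on $\Omega=[-1,1]^{\mathbb N}$, which are independent and uniform under $\P$. For $t$ in the block $B_k:=[2k-2,2k)$, let $\Phi_t:\Omega\to\Omega$ replace $U_k$ by $t-2k+1$, and set
$$
\nabla_tF:=F\circ\Phi_t-\E_kF,\qquad\mbox{where}\qquad \E_kF:=\int_{B_k}F\circ\Phi_s\,\frac{ds}2 .
$$
Thus $\E_k$ integrates out $U_k$. The variable $\nabla_tF$ does not depend on $U_k$, and
\begin{equation}
\label{block}
\int_{B_k}\nabla_tF\,dt=0,\qquad
F\circ\Phi_t-F\circ\Phi_s=\nabla_tF-\nabla_sF,\qquad s,t\in B_k .
\end{equation}
The space $\Dom(\nabla)$ consists of those $F\in L^2(\Omega)$ for which
$$
\E\int_0^\infty(\nabla_tF)^2\,dt=\frac12\,\E\int_0^\infty(F\circ\Phi_t-F)^2\,dt
$$
is finite. The second expression shows that it is stable under Lipschitz maps.

\medskip

Each $F\in L^2(\Omega)$ has an orthogonal Hoeffding decomposition $F=\sum_JF_J$ over finite sets $J$, where $F_J$ depends only on $(U_k)_{k\in J}$ and $\E_kF_J=0$ for $k\in J$, see e.g.\ \cite{D26}. Multiple stochastic integrals of order $d$ are the functionals whose nonzero components all have $|J|=d$. We say that $F$ has degree at most $d$ if they all have $|J|\le d$. We let
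$$
LF:=-\sum_J|J|F_J,\qquad P_rF:=\sum_Jr^{|J|}F_J,\quad 0\le r\le1 .
$$
Functions of $L$ act componentwise, and negative powers of $-L$ vanish on constants. The operator $P_r$ averages $F$ after resampling each coordinate independently with probability $1-r$, so it is a contraction of every $L^q(\Omega)$.

For $t\in B_k$, the Hoeffding decomposition of $\nabla_tF$ is $\sum_{J\ni k}F_J\circ\Phi_t$, in which $F_J\circ\Phi_t$ has index $J\setminus\{k\}$. It follows that
\begin{equation}
\label{iso}
\E\int_0^\infty\nabla_tF\,\nabla_tG\,\frac{dt}2=\sum_J|J|\,\E[F_JG_J],\qquad F,G\in\Dom(\nabla),
\end{equation}
and that $(\I-L)^{-1/2}\nabla_t=\nabla_t(-L)^{-1/2}$ on $L^2(\Omega)$. For a process $v=(v_t)_{t\ge0}$ we write
$$
\|v\|_{1,2}^2:=\int_0^\infty\big\|(\I-L)^{1/2}v_t\big\|_2^2\,\frac{dt}2\in[0,\infty].
$$
The next lemma takes the place of the second integration by parts. It does not require $H$ to be in $\Dom(\nabla)$.

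\begin{lemma}
\label{dual}
If $H$ is the indicator of an event and $\|v\|_{1,2}<\infty$, then
$$
\int_0^\infty\big|\E[v_t\nabla_tH]\big|\,\frac{dt}2\le\frac12\|v\|_{1,2}.
$$
\end{lemma}
\begin{Proof}
We have $\E[v_t\nabla_tH]=\E\big[\big((\I-L)^{1/2}v_t\big)\nabla_t(-L)^{-1/2}H\big]$. Apply the Cauchy-Schwarz inequality, noting that $\E\int_0^\infty(\nabla_t(-L)^{-1/2}H)^2\,dt/2=\Var[H]\le1/4$ by \eqref{iso}.
\end{Proof}

We also need the following classical facts on the Stein equation, cf.\ Lemmas~2.2 and~2.3 in \cite{CGS}.

\begin{lemma}
\label{stein}
For each $z\in\R$ there is a Lipschitz function $f=f_z$ whose left derivative satisfies
\begin{equation}
\label{steineq}
f'(x)-xf(x)=\one_{\{x\le z\}}-\P(\mathcal N\le z),\qquad x\in\R .
\end{equation}
Moreover, $f'$ is left-continuous, $|f'|\le1$, and $f'$ has total variation $2$.
\end{lemma}
\begin{Proof}
Put $q:=\P(\mathcal N\le z)$ and
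$$
M(x):=e^{x^2/2}\int_{-\infty}^xe^{-u^2/2}du=\int_0^\infty e^{xs-s^2/2}ds .
$$
Let $f(x):=(1-q)M(x)$ for $x\le z$ and $f(x):=qM(-x)$ for $x>z$. By the first formula for $M$, the function $f$ is continuous and satisfies \eqref{steineq}. By the second, $M'$ is increasing and $M'(-\infty)=0$. Hence $f'$ increases from $0$ on $(-\infty,z]$, drops by $1$ at $z$, and increases back to $0$ on $(z,\infty)$.
\end{Proof}

Finally, for a centered $X\in\Dom(\nabla)$ we use throughout the abbreviations
$$
a_t:=\nabla_tX,\qquad b_t:=-\nabla_tL^{-1}X,\qquad \Gamma:=\int_0^\infty a_tb_t\,\frac{dt}2 .
$$
Relation \eqref{iso} gives the covariance identity
\begin{equation}
\label{cov}
\E[XF]=\E\int_0^\infty b_t\nabla_tF\,\frac{dt}2,\qquad F\in\Dom(\nabla),
\end{equation}
and in particular $\E[\Gamma]=\E[X^2]$.

\section{Berry-Esseen bound}
\label{s3}

We now state the corrected form of \eqref{PS}. For $y\in\R$, let $H^y:=\one_{\{X>y\}}$, and let $\sigma^y$ be any process with values in $[-1,1]$ such that $\sigma_t^y\nabla_tH^y=|\nabla_tH^y|$, for instance $\sigma_t^y=\sgn(\nabla_tH^y)$. A bound containing an infinite factor is read as $+\infty$.

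\begin{theorem}
\label{main}
Every $X\in\Dom(\nabla)$ with $\E[X]=0$ satisfies
\begin{align}
\label{new}
&d_K(X,\mathcal N)\le|1-\E[X^2]|+\sqrt{\Var\left[\int_0^\infty\nabla_tX\,\nabla_tL^{-1}X\,\frac{dt}2\right]}
\\
\nonumber
&\quad+\sqrt2\,\sup_{y\in\R}\left(\int_0^\infty\big\|\Lambda\big(\sigma_t^y(\nabla_tX)^2\big)\big\|_2^2\,dt
\int_0^\infty\big\|\Lambda\big(\sigma_t^y(\nabla_tL^{-1}X)^2\big)\big\|_2^2\,dt\right)^{1/4}.
\end{align}
The bound remains true with $\Lambda$ replaced by the smaller operator $(\I-L)^{1/2}$.
\end{theorem}
\begin{Proof}
Fix $z\in\R$ and let $f=f_z$. Since $b$ integrates to zero on every block, the gradients $\nabla_tf(X)$ in \eqref{cov} and $\nabla_tX$ in $\Gamma$ may be replaced by $f(X\circ\Phi_t)-f(X)$ and $X\circ\Phi_t-X$. Therefore
\begin{equation}
\label{identity}
\E[Xf(X)-f'(X)\Gamma]=\E\int_0^\infty b_t\big(f(X\circ\Phi_t)-f(X)-f'(X)(X\circ\Phi_t-X)\big)\frac{dt}2 .
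\end{equation}
Let $\nu$ be the variation measure of $f'$, which has mass $2$. As $f'$ is left-continuous, we have $|f'(v)-f'(u)|\le\nu([u,v))$ for $u<v$, so that
$$
|f(x')-f(x)-f'(x)(x'-x)|\le|x'-x|\int_\R\big|\one_{\{x'>y\}}-\one_{\{x>y\}}\big|\,\nu(dy),\qquad x,x'\in\R .
$$
We insert this in \eqref{identity} and, for $t\in B_k$, integrate out $U_k$. By \eqref{block}, the absolute value of \eqref{identity} is at most $\int_\R\rho(y)\,\nu(dy)$, where
\begin{equation}
\label{rho}
\rho(y):=\sum_{k\ge1}\E\int_{B_k}\!\int_{B_k}|b_t|\,|a_t-a_s|\,|\nabla_tH^y-\nabla_sH^y|\,\frac{ds}2\frac{dt}2 .
\end{equation}
In addition, $|\E[f'(X)(1-\Gamma)]|\le\E|1-\Gamma|$ and $\E[\Gamma]=\E[X^2]$. Hence \eqref{steineq} yields
\begin{equation}
\label{key}
d_K(X,\mathcal N)\le|1-\E[X^2]|+\sqrt{\Var[\Gamma]}+2\sup_{y\in\R}\rho(y).
\end{equation}

The weight $|\nabla_tH^y-\nabla_sH^y|$ in \eqref{rho} is symmetric in $(s,t)$. Its average over $s\in B_k$ equals $|\nabla_tH^y|$, because $H^y$ takes only the values $0$ and $1$, so that $H^y\circ\Phi_t-H^y\circ\Phi_s$ does not change sign with $s$. Using $|a_t-a_s|\le|a_t|+|a_s|$, the Cauchy-Schwarz inequality for this weight, and then Lemma~\ref{dual}, we find
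$$
\rho(y)\le2\left(\E\int_0^\infty a_t^2\,|\nabla_tH^y|\,\frac{dt}2\ \,
\E\int_0^\infty b_t^2\,|\nabla_tH^y|\,\frac{dt}2\right)^{1/2}
\le\|\sigma^ya^2\|_{1,2}^{1/2}\,\|\sigma^yb^2\|_{1,2}^{1/2}.
$$
Together with \eqref{key}, this is \eqref{new} with $(\I-L)^{1/2}$ in place of $\Lambda$. The version with $\Lambda$ follows since $\sqrt{1+n}\le1+2\sqrt n$ for $n\ge0$.
\end{Proof}

When $\sigma^y$ can be chosen deterministic with values $\pm1$, it disappears from \eqref{new}. This is the case for subgraph counts, and more generally in the following setting.

\begin{corollary}
Let $X\in\Dom(\nabla)$ be centered and coordinatewise nondecreasing as a function of the Bernoulli variables $\xi_k:=\one_{\{U_k>c_k\}}$, $k\geq 1$, where $c_k\in(-1,1)$. Then \eqref{PS} holds, even without its third term and with $\sqrt2$ in place of $4$.
\end{corollary}
\begin{Proof}
Each $H^y$ is also nondecreasing in $\xi_k$. We can therefore take $\sigma^y_t:=2\,\xi_k\circ\Phi_t-1$ for $t\in B_k$, which is deterministic.
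\end{Proof}

\section{Sums of multiple stochastic integrals}
\label{s4}

For functionals of bounded degree, $\rho(y)$ is controlled by fourth moments alone. This rests on the next lemma. Its proof combines pointwise inequalities of Stroock-Varopoulos type with a semigroup argument that is known on the discrete cube, see \cite{EI}. We use A.~A.~Markov's inequality, which states that $\max_{[0,1]}|R'|\le2m^2\max_{[0,1]}|R|$ for any real polynomial $R$ of degree at most $m$.

\begin{lemma}
\label{energy}
If $F,G\in L^4(\Omega)$ have degree at most $m$, then
\begin{equation}
\label{e1}
\big\|(\I-L)^{1/2}(F|G|)\big\|_2^2\le(1+8m^2)\|F\|_4^2\|G\|_4^2 .
\end{equation}
If in addition $LF=-mF$, then
\begin{equation}
\label{e2}
\big\|(\I-L)^{1/2}(F|F|)\big\|_2^2\le\Big(1+\frac{4m}3\Big)\|F\|_4^4 .
\end{equation}
\end{lemma}
\begin{Proof}
The conditional expectations of $F$ and $G$ given $U_1,\dots,U_n$ satisfy the same hypotheses and converge in $L^4(\Omega)$. By Fatou's lemma applied to the Hoeffding series, we may thus assume that finitely many coordinates are involved. Then $-L=\sum_k(\I-\E_k)$ is a finite sum, and
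\begin{equation}
\label{dirichlet}
-\E[Z\,LW]=\frac12\,\E\int_0^\infty(Z\circ\Phi_t-Z)(W\circ\Phi_t-W)\,\frac{dt}2
\end{equation}
whenever $Z$ and $W$ lie in conjugate Lebesgue spaces. By the Cauchy-Schwarz inequality,
$$
(x|x|-x'|x'|)^2=\Big(\int_{x'}^x2|u|\,du\Big)^2\le\frac43(x-x')(x^3-x'^3).
$$
Hence \eqref{dirichlet} gives $\|(-L)^{1/2}(F|F|)\|_2^2\le-\frac43\E[F^3LF]$, which proves \eqref{e2}.

For \eqref{e1}, we normalize $\|F\|_4=\|G\|_4=1$. Given $V=(x,y)$ and $V'=(x',y')$ in $\R^2$, we have $2(x|y|-x'|y'|)=(x-x')(|y|+|y'|)+(|y|-|y'|)(x+x')$, and so
$$
(x|y|-x'|y'|)^2\le\frac{|V|^2+|V'|^2}2\,|V-V'|^2\le\big\langle V-V',|V|^2V-|V'|^2V'\big\rangle ,
$$
the last two expressions differing by $(|V|^2-|V'|^2)^2/2$. By \eqref{dirichlet} and H\"older's inequality,
$$
\|(-L)^{1/2}(F|G|)\|_2^2\le-\E\big[(F^2+G^2)(F\,LF+G\,LG)\big]\le2\|LF\|_4+2\|LG\|_4 .
$$
If $\|Z\|_{4/3}=1$, then $r\mapsto\E[Z\,P_rF]$ is a polynomial of degree at most $m$, bounded by $1$ on $[0,1]$, whose derivative at $1$ is $-\E[Z\,LF]$. Markov's inequality gives $\|LF\|_4\le2m^2$. The same holds for $G$, and \eqref{e1} follows.
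\end{Proof}

The next proposition shows that for functionals of degree at most $d$, inequality \eqref{PS} holds with $4d$ in place of $4$, and that the third term and the operator $\Lambda$ can then be omitted.

\begin{prop}
\label{sums}
If $X$ is a sum of multiple stochastic integrals of orders $1,\dots,d$, then
$$
d_K(X,\mathcal N)\le|1-\E[X^2]|+\sqrt{\Var[\Gamma]}
+4d\left(\E\int_0^\infty(\nabla_tX)^4dt\ \,\E\int_0^\infty(\nabla_tL^{-1}X)^4dt\right)^{1/4}.
$$
\end{prop}
\begin{Proof}
We may assume that the right side is finite. Since $H^y$ is a nondecreasing function of $X$, the product $(a_t-a_s)(\nabla_tH^y-\nabla_sH^y)$ is nonnegative, and its absolute value can be dropped in \eqref{rho}. Expanding it and using \eqref{block}, we get
$$
\rho(y)=\sum_{k\ge1}\int_{B_k}\E[w_t\nabla_tH^y]\,\frac{dt}2,
\qquad
w_t:=a_t|b_t|+\int_{B_k}a_t|b_s|\,\frac{ds}2,\quad t\in B_k .
$$
The variables $a_t$ and $b_s$ have degree at most $d-1$, so by \eqref{e1},
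$$
\|(\I-L)^{1/2}w_t\|_2\le\sqrt8\,d\,\|a_t\|_4\Big(\|b_t\|_4+\int_{B_k}\|b_s\|_4\,\frac{ds}2\Big).
$$
Lemma~\ref{dual} and the inequalities of H\"older and Jensen now give
$$
2\rho(y)\le\|w\|_{1,2}\le2\sqrt8\,d\left(\int_0^\infty\|a_t\|_4^4\,\frac{dt}2\int_0^\infty\|b_t\|_4^4\,\frac{dt}2\right)^{1/4},
$$
and we conclude by \eqref{key}.
\end{Proof}

For a single multiple integral, the dependence on $d$ improves.

\begin{prop}
\label{single}
If $X$ is a multiple stochastic integral of order $d\ge1$, then
\begin{equation}
\label{chaos}
d_K(X,\mathcal N)\le|1-\E[X^2]|+\frac1d\sqrt{\Var\left[\int_0^\infty(\nabla_tX)^2\frac{dt}2\right]}
+\sqrt{\frac8{3d}\,\E\int_0^\infty(\nabla_tX)^4dt}\,.
\end{equation}
Moreover, $X$ satisfies \eqref{PS}, even without its last term.
\end{prop}
\begin{Proof}
Here $b_t=a_t/d$ and $La_t=-(d-1)a_t$, and we may assume that $\E\int_0^\infty a_t^4\,dt<\infty$. Put $\theta_t:=a_t|a_t|$, so that $(|a_t|+|a_s|)|a_t-a_s|\le2|\theta_t-\theta_s|$. Symmetrizing \eqref{rho} in $(s,t)$, we obtain
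$$
\rho(y)\le\frac1d\sum_{k\ge1}\E\int_{B_k}\!\int_{B_k}(\theta_t-\theta_s)(\nabla_tH^y-\nabla_sH^y)\frac{ds}2\frac{dt}2
=\frac2d\int_0^\infty\E[\theta_t\nabla_tH^y]\frac{dt}2\le\frac{\|\theta\|_{1,2}}d .
$$
By \eqref{e2} we have $\|\theta\|_{1,2}^2\le\frac{2d}3\E\int_0^\infty a_t^4\,dt$, and \eqref{chaos} follows from \eqref{key}.

Next, let $v:=\E[X^2]$. Since $\E[X^4]\ge v^2$ and $\E\int_0^\infty b_t^2\,dt=2v/d$, the third term of \eqref{PS} is at least
$$
\frac32\Big(\sqrt2\,v+\frac{\sqrt{\pi v}}2\Big)\sqrt{\frac1d\,\E\int_0^\infty a_t^4\,dt}\,.
$$
For $v\ge0.42$ the prefactor exceeds $1.7>\sqrt{8/3}$, so \eqref{chaos} implies the claim. For $v<0.42$, Cantelli's inequality $\P(\pm X\ge x)\le1/(1+x^2)$, $x\ge0$, shows that the first term of \eqref{PS} suffices:
$$
d_K(X,\mathcal N)\le\max_{0\le x\le1}\Big(\frac1{1+x^2}-\P(\mathcal N>x)\Big)
\le\max_{0\le x\le1}\Big(\frac12+\frac{2x}5-\frac{x^2}2\Big)=0.58<1-v .
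$$
Here we used that the first maximum is at least $1/2$, which bounds all the remaining discrepancies between the two distribution functions.
\end{Proof}

In \cite{PS}, the bound \eqref{PS} is used only through Propositions~5.1 and~5.2 of that paper. The latter follows from \eqref{chaos}, where $\sqrt{8/3}$ replaces the factor $12+5\|X\|_4$. The proof of the former bounds $\Var[\Gamma]$, $\E\int_0^\infty a_t^4\,dt$ and $\E\int_0^\infty b_t^4\,dt$ by contraction norms without using \eqref{PS}, and these estimates can be inserted in Proposition~\ref{sums} instead. The failure of \eqref{PS} therefore does not affect the applications to $U$-statistics, random graphs and quadratic forms given there.

\section{Counterexample}
\label{s5}

We perturb a Rademacher sum so as to create an atom at the origin. The perturbation is multiplied by the product of exactly half of the signs, which makes its leading contribution to $\Gamma$ cancel. Each sign is itself a product of many coordinates. The gradients then have rapidly oscillating signs, which the squares in \eqref{PS} do not detect.

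Let $n$ be a multiple of $8$, and set $h:=n^{-1/2}$, $p:=n^{-2/5}$ and $g(x):=x\one_{\{|x|\le p\}}$. We consider the independent symmetric signs
$$
\varepsilon_k:=\prod_{i=(k-1)n+1}^{kn}\sgn(U_i),\qquad k=1,\dots,n,
$$
and write $\varepsilon_J:=\prod_{k\in J}\varepsilon_k$. With $A:=\{1,\dots,n/2\}$, we define
$$
S:=h\sum_{k=1}^n\varepsilon_k,\qquad G:=\varepsilon_A\,g(S),\qquad X_n:=S+G .
$$
The functional $X_n$ is bounded and depends on finitely many coordinates, so it belongs to $\Dom(\nabla)$. It is centered because it is odd in $(\varepsilon_1,\dots,\varepsilon_n)$.

\begin{prop}
\label{counter}
There is $c>0$ such that $d_K(X_n,\mathcal N)\ge cn^{-2/5}$ for all large $n$, whereas each of the four terms on the right side of \eqref{PS} is $O(n^{-1/2})$ for $X=X_n$. In particular, \eqref{PS} remains false if its right side is multiplied by any constant.
\end{prop}
\begin{Proof}
Since $h=o(p)$, the classical Berry-Esseen theorem shows that the events $\{|S|\le p-2h\}$ and $D:=\{|S|\le p+2h\}$ both have probability of exact order $p$. We will repeatedly use $p^5=n^{-2}$.

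\medskip\noindent
$(i)$ {\em Lower bound.} Flipping $\varepsilon_1$ reverses $\varepsilon_A$ and moves $S$ by $2h$. Hence
$$
\P(X_n=0)\ge\P(\varepsilon_A=-1,\ |S|\le p)\ge\frac12\P(|S|\le p-2h).
$$
As $\mathcal N$ has no atom, $d_K(X_n,\mathcal N)\ge\P(X_n=0)/2\ge cp$.

\medskip\noindent
$(ii)$ {\em Gradients.} For a function $F$ of $(\varepsilon_1,\dots,\varepsilon_n)$, let $\partial_kF:=(F|_{\varepsilon_k=1}-F|_{\varepsilon_k=-1})/2$. Expand $G=\sum_{J\ne\emptyset}c_J\varepsilon_J$ and put $K:=\sum_{J\ne\emptyset}c_J\varepsilon_J/|J|$. Since $L\varepsilon_J=-n|J|\varepsilon_J$, we have $-L^{-1}X_n=(S+K)/n$. Thus, for $t\in[2(k-1)n,2kn)$,
\begin{equation}
\label{ab}
a_t=(\varepsilon_k\circ\Phi_t)\,\alpha_k,\qquad b_t=(\varepsilon_k\circ\Phi_t)\,\frac{\beta_k}n,
\qquad \alpha_k:=h+\partial_kG,\quad\beta_k:=h+\partial_kK,
\end{equation}
and $a_t=b_t=0$ for $t\ge2n^2$. Letting $Q:=\sum_{k=1}^n(\partial_kK)^2$, we claim that
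\begin{equation}
\label{est}
|\partial_kG|\le p\one_D,\qquad|\partial_kK|\le p,\qquad\E[Q]=O(p^3/n).
\end{equation}
The first bound follows from the definition of $g$. It implies the second one, because $\partial_kK=\int_0^1P_{r^{1/n}}\partial_kG\,dr$.

For the third, note that $c_J=\E[g(S)\varepsilon_{J\triangle A}]$ and that $g(S)$ is invariant under permutations of the signs. Parseval's identity therefore gives $c_J^2\le\E[G^2]\big/\binom n{|J\triangle A|}$. If $|J|\le n/8$, then $3n/8\le|J\triangle A|\le5n/8$, and
$$
\binom n{|J\triangle A|}\ge\binom n{3n/8}\ge\Big(\frac53\Big)^{n/4}\binom n{n/8}.
$$
There are at most $n\binom n{n/8}$ such sets $J$, and $\E[G^2]=O(p^3)$. Consequently
$$
\E[Q]=\sum_{J\ne\emptyset}\frac{c_J^2}{|J|}\le\Big(n\Big(\frac35\Big)^{n/4}+\frac8n\Big)\E[G^2]=O(p^3/n).
$$

\noindent
$(iii)$ {\em First and second terms.} Each of them is at most $\|\Gamma-1\|_2$, and by \eqref{ab},
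\begin{equation}
\label{gamma}
\Gamma-1=\sum_{k=1}^n\alpha_k\beta_k-1=h\sum_{k=1}^n\partial_kG+\sum_{k=1}^n\alpha_k\partial_kK .
\end{equation}
Since $|\alpha_k|\le2p$, the last sum is at most $2p\sqrt{nQ}$ in absolute value, and its $L^2$ norm is $O(p^{5/2})$. To compute the other sum, let $\tau_k:=1$ for $k\in A$ and $\tau_k:=-1$ otherwise, and put $g_\pm:=g(S\pm2h)$. Then
$$
\partial_kG=\frac{\varepsilon_A\varepsilon_k}2\big(g(S)+\tau_k\,g(S-2h\varepsilon_k)\big)
=\frac{\varepsilon_A}2\Big(\varepsilon_kg(S)+\tau_k\varepsilon_k\frac{g_++g_-}2-\tau_k\frac{g_+-g_-}2\Big).
$$
The last term cancels on summation, because $\sum_k\tau_k=0$. With $T:=h\sum_k\tau_k\varepsilon_k$, we get
$$
\Big|h\sum_{k=1}^n\partial_kG\Big|=\frac12\Big|Sg(S)+T\,\frac{g_++g_-}2\Big|\le\frac{p^2+p|T|}2\,\one_D .
$$
By exchangeability and the relation $\sum_{j\ne k}\tau_j\tau_k=-n$, we have $\E[T^2\mid S]=1-\E[\varepsilon_1\varepsilon_2\mid S]\le2$. Hence \eqref{gamma} gives $\|\Gamma-1\|_2=O(p^{3/2})=O(n^{-3/5})$.

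\medskip\noindent
$(iv)$ {\em Third term.} By \eqref{ab} and \eqref{est},
$$
\E\int_0^\infty a_t^4\,dt=2n\sum_{k=1}^n\E[\alpha_k^4]=O\big(n^2(h^4+p^5)\big)=O(1),
\qquad
\int_0^\infty b_t^2\,dt=\frac2n\sum_{k=1}^n\beta_k^2\le\frac4n(1+Q).
$$
Since $\E[Q^2]\le np^2\,\E[Q]=O(p^5)$, the last integral has second moment $O(n^{-2})$. In addition, $|X_n|\le2|S|$ gives $\E[X_n^4]=O(1)$, and $\|(-L)^{-1/2}X_n\|_2\le n^{-1/2}\|X_n\|_2$. The third term is therefore $O(n^{-1/2})$.

\medskip\noindent
$(v)$ {\em Fourth term.} The operator $\Lambda$ fixes constants, and its $L^2$ norm on functions of $(\varepsilon_1,\dots,\varepsilon_n)$ is $1+2n\le3n$. By \eqref{est} we have $|\alpha_k^2-h^2|\le3p|\partial_kG|$ and $|\beta_k^2-h^2|\le3p|\partial_kK|$, hence
$$
\|\Lambda(\alpha_k^2)\|_2\le\frac1n+9np\|\partial_kG\|_2,\qquad
\|\Lambda(\beta_k^2)\|_2\le\frac1n+9np\|\partial_kK\|_2 .
$$
Using \eqref{ab} and \eqref{est} once more, we find
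\begin{align*}
\int_0^\infty\|\Lambda(a_t^2)\|_2^2\,dt&=2n\sum_{k=1}^n\|\Lambda(\alpha_k^2)\|_2^2=O(1+n^4p^5)=O(n^2),
\\
\int_0^\infty\|\Lambda(b_t^2)\|_2^2\,dt&=\frac2{n^3}\sum_{k=1}^n\|\Lambda(\beta_k^2)\|_2^2=O(n^{-4}+n^{-2}p^5)=O(n^{-4}).
\end{align*}
The fourth root of the product of these two integrals is $O(n^{-1/2})$, as required.
\end{Proof}

\end{document}
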